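\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{a4}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\lr}{\underline{r}}
\newcommand{\ur}{\bar{r}}
\newcommand{\med}{\operatorname{med}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}

\title{A quantitative characterization of injective subsets in injective Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X=C(K)$ be an injective Banach space, such as $\ell_\infty^n$, $\ell_\infty(I)$ or $L_\infty[0,1]$. For every $\lam\in[0,1]$ we determine the non-empty subsets of the form
\begin{equation*}
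Q=\{x\in X \,|\, \lr(x)\leq x\leq\ur(x)\},
\end{equation*}
where $\lr\leq\ur$ are $\lam$-Lipschitz bounds whose value at a point of $K$ does not involve the value of $x$ there. A set $Q$ is of this form if and only if any pairwise intersecting balls $B(c,s)$ for which $B(c,\frac{1-\lam}{1+\lam}s)$ meets $Q$ have a common point in $Q$. For $\lam=1$ this means that $Q$ is injective, and in $\ell_\infty(I)$ we recover a theorem of Descombes and Pav\'on. The bounds are given by a closed formula, and all these sets are sunny $1$-Lipschitz retracts. For closed $Q\subset\ell_\infty^n$ it suffices to test $\lfloor 2\lam\rfloor+2$ balls, and this number is optimal. The case $\lam=1$ extends to all $\ell_\infty$-products of injective metric spaces, whereas for $0<\lam<1$ the coordinate-free version of the result fails in a half-space of $\ell_\infty^3$.
\end{abstract}


\section{Preliminaries}

This section collects the notation and the few known facts we rely on; see \cite{EspK} for the general theory. The main result is Proposition~\ref{Prop:Main}. Its starting point is the theorem of Descombes \cite{Des} that the injective subsets of $\ell_\infty^n$ are the non-empty solution sets of systems $\lr_i(\widehat{x}_i)\leq x_i\leq\ur_i(\widehat{x}_i)$. Here $\widehat{x}_i$ is $x$ without its $i$-th coordinate, the bounds $\lr_i\leq\ur_i$ are $1$-Lipschitz, and some of them may be absent. Descombes and Pav\'on \cite{DesP} carried this over to $\ell_\infty(I)$ for arbitrary $I$, which is the most general version we know of. Both proofs pass through bounds with a Lipschitz constant $\lam<1$, without identifying the sets so obtained, and both construct the bounds by choosing a cone at every point outside the set. We identify these sets for each $\lam$, in every injective Banach space, and replace the choices by a formula.

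We write $B(c,s)$ for closed balls and call a family of balls {\em linked} if $d(c,c')\leq s+s'$ for any two members $B(c,s)$, $B(c',s')$. By \cite{AroP}, a non-empty metric space is {\em injective} (has the extension property for $1$-Lipschitz maps into it) if and only if every linked family has a common point. Such a space is complete and geodesic, the intersection of a linked family in it is injective, and its injective subsets are precisely its $1$-Lipschitz retracts. We use two further results.
\begin{enumerate}[(F1)]
\item A $1$-Lipschitz map of a bounded injective space into itself has a fixed point \cite{Sin1,Soa,Bai}.
\item A decreasing sequence of bounded injective subspaces of a metric space has non-empty intersection \cite{Bai}.
\end{enumerate}
A $1$-Lipschitz self-map preserves all balls centered at its fixed points. So (F1) also shows that, in an injective space, the fixed point set of such a map is empty or injective. The next two lemmas are variants of selection theorems from \cite{Sin2,KKM}.

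\begin{Lem}\label{Lem:Sel}
Let $Y,Z$ be metric spaces, and let $G(y)\subset Z$, $y\in Y$, be non-empty sets with the following property.
\begin{itemize}
\item[$(*)$] Whenever $y,y_\alpha\in Y$, $z_\alpha\in G(y_\alpha)$, $d(y,y_\alpha)\leq s_\alpha$, and the balls $B(z_\alpha,s_\alpha)$ are linked, they have a common point in $G(y)$.
\end{itemize}
Then every $1$-Lipschitz selection of $G$ defined on a (possibly empty) set $A\subset Y$ extends to a $1$-Lipschitz selection on $Y$.
\end{Lem}

\begin{proof}
Let $g$ be the selection and $y\notin A$. The balls $B(g(a),d(a,y))$, $a\in A$, are linked, and any common point in $G(y)$ can serve as $g(y)$. Zorn's lemma does the rest.
\end{proof}

\begin{Lem}\label{Lem:Fix}
Let $Y$ be injective and $0<\mu<1$. Let $c_a\in Y$ be points and $f_a\colon Y\to[0,\infty)$ be $\mu$-Lipschitz functions with $f_a+f_b\geq d(c_a,c_b)$ for all indices $a,b$. Then
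\[
P:=\{y\in Y \,|\, d(y,c_a)\leq f_a(y)\text{ for all }a\}
\]
is non-empty and injective.
\end{Lem}

\begin{proof}
Put $G(y):=\bigcap_a B(c_a,f_a(y))\neq\emptyset$. If $z\in G(y')$ and $\mu\,d(y,y')\leq s$, then $d(z,c_a)\leq f_a(y)+s$ for all $a$. As $Y$ is injective, $(*)$ therefore holds when the domain of $G$ carries the metric $\mu d$, and a fortiori for $d$. The first metric yields a $\mu$-Lipschitz selection of $G$, whose fixed point lies in $P$. The second yields a $1$-Lipschitz selection extending the identity of $P$, and its fixed point set is $P$.
\end{proof}

Let $Q$ be a non-empty subset of an injective space and $\theta\in[0,1]$. By a {\em $\theta$-ball} (for $Q$) we mean a ball $B(c,s)$ such that $B(c,\theta s)$ meets $Q$. We say that $Q$ is {\em $\theta$-externally hyperconvex} if every linked family of $\theta$-balls has a common point in $Q$. For $\theta=0$ this is injectivity of $Q$, and the condition gets stronger as $\theta$ grows. For $\theta=1$ it is the external hyperconvexity of \cite{AroP}. (The usual definition admits all balls with $d(c,Q)\leq s$; this makes no difference, since $B(c,s)=\bigcap_{s'>s}B(c,s')$.)

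By the theorem of Nachbin, Goodner and Kelley \cite{Nac,Goo,Kel}, the injective real Banach spaces are, up to linear isometry, the spaces $X=C(K)$ with $K$ compact, Hausdorff and extremally disconnected. For such $K$ the clopen sets form a base, and the continuous functions $K\to[-\infty,\infty]$ form a complete lattice $\overline{X}$, whose suprema and infima we denote by $\bigvee$ and $\bigwedge$. These operations are local:
\begin{equation}\label{eq:local}
\text{if $g\in X$ and all $f_\alpha\leq g$ on an open set $U$, then $\textstyle\bigvee_\alpha f_\alpha\leq g$ on $U$.}
\end{equation}
Indeed, lowering $\bigvee_\alpha f_\alpha$ to its minimum with $g$ on a clopen subset of $U$ leaves a continuous majorant. In particular, $\bigvee$ and $\bigwedge$ are computed pointwise at isolated points.

For $x\in X$ and $\om\in K$ let $\widehat{x}_\om$ be the restriction of $x$ to $K\setminus\{\om\}$, and put $N(x)(\om):=\|\widehat{x}_\om\|$, with the value $0$ if $K=\{\om\}$. The function $N(x)$ equals the constant $\|x\|$ except possibly at one isolated point, so $N(x)\in X$. A {\em $\lam$-system} is a pair of maps $\lr,\ur\colon X\to\overline{X}$ such that for all $x,y\in X$ we have, everywhere on $K$,
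\begin{gather}
\lr(x)\leq\ur(x),\qquad \lr(x)<\infty,\qquad \ur(x)>-\infty,\notag\\
r(x)\leq r(y)+\lam N(x-y)\quad\text{for } r\in\{\lr,\ur\}.\label{eq:lip}
\end{gather}
Thus $r(x)(\om)$ is a $\lam$-Lipschitz function of $\widehat{x}_\om$ alone, or else constantly infinite. The {\em solution set} of the system is $\{x\in X \,|\, \lr(x)\leq x\leq\ur(x)\}$.

For $X=\ell_\infty(I)=C(\beta I)$, evaluation at the points $i\in I$ turns a $\lam$-system into pairs $\lr_i\leq\ur_i$ of $\lam$-Lipschitz functions of $\widehat{x}_i$, an infinite bound being an absent one. Conversely, if such pairs have a common solution $q$, then $\lr_i(\widehat{x}_i)\leq q_i+\lam\|x-q\|$ and $\ur_i(\widehat{x}_i)\geq q_i-\lam\|x-q\|$, so their continuous extensions to $\beta I$ form a $\lam$-system with the same solutions. Solvable $1$-systems are therefore exactly the systems of \cite{Des,DesP}.


\section{The characterization}

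In this section $X=C(K)$ is injective, $\lam\in[0,1]$, and
\[
\theta:=\frac{1-\lam}{1+\lam},\qquad\text{so that}\qquad (1+\theta)\lam=1-\theta .
\]
Let $\med(a,x,b):=\min\{\max\{a,x\},b\}$. With a $\lam$-system we associate the map $\Phi\colon X\times X\to X$, $\Phi(x,y):=\med(\lr(y),x,\ur(y))$. Since $\med$ is monotone in each variable and commutes with the addition of constants,
\begin{equation}\label{eq:Phi}
\|\Phi(x,y)-\Phi(x',y')\|\leq\max\{\|x-x'\|,\lam\|y-y'\|\}.
\end{equation}

\begin{Lem}\label{Lem:Suff}
If the solution set $Q$ of a $\lam$-system is non-empty, then $\Phi(B\times B)\subset B$ for every $\theta$-ball $B$, and $Q$ is $\theta$-externally hyperconvex.
\end{Lem}

\begin{proof}
Let $x,y\in B=B(c,s)$, and let $q\in Q$ satisfy $\|q-c\|\leq\theta s$. Then $\|y-q\|\leq(1+\theta)s$, hence
\[
\ur(y)\geq\ur(q)-\lam(1+\theta)s\geq q-(1-\theta)s\geq c-s ,
\]
and likewise $\lr(y)\leq c+s$. As $c-s\leq x\leq c+s$, we get $\Phi(x,y)\in B$. Consequently, the $1$-Lipschitz map $x\mapsto\Phi(x,x)$ preserves the intersection of any non-empty linked family of $\theta$-balls. By (F1) it has a fixed point there, and its fixed points are the points of $Q$.
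\end{proof}

A retraction $\rho\colon X\to Q$ is {\em sunny} if it is constant on each ray from $\rho(x)$ through $x$. We call it {\em strongly sunny} if even
\[
\rho\bigl(\rho(x)+g\cdot(x-\rho(x))\bigr)=\rho(x)\qquad\text{for all $x,g\in X$ with $g\geq0$.}
\]
In $\ell_\infty^n$ this says that $\rho^{-1}(q)$ is a union of closed orthants, of various dimensions, with vertex $q$.

\begin{Lem}\label{Lem:Contr}
For $\lam<1$, the solution set $Q$ of a $\lam$-system is non-empty, and there is a strongly sunny $1$-Lipschitz retraction $X\to Q$ that maps every $\theta$-ball into itself.
\end{Lem}

\begin{proof}
Let $\rho(x)$ be the unique fixed point of the contraction $\Phi(x,\cdot)$. It lies in $Q$, and it equals $x$ if $x\in Q$. By \eqref{eq:Phi} the map $\rho$ is $1$-Lipschitz. If $x$ lies in a $\theta$-ball, then $\Phi(x,\cdot)$ preserves this ball by Lemma~\ref{Lem:Suff}, so $\rho(x)$ lies in it too. Finally, $p=\rho(x)$ holds if and only if $p\in Q$, $p=\ur(p)$ on $\{x>p\}$, and $p=\lr(p)$ on $\{x<p\}$. These conditions persist when $x$ is replaced by $p+g(x-p)$ with $g\geq0$.
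\end{proof}

For $\lam=1$ the map $\Phi(x,\cdot)$ can have many fixed points; take $\lr_1=\ur_1=x_2$ and $\lr_2=\ur_2=x_1$ in $\ell_\infty^2$. Bruck \cite{Bru} showed that $1$-Lipschitz retracts are sunny ones in uniformly smooth spaces, but that result does not cover $C(K)$. Instead, we show that a maximal family of mutually compatible orthants covers $X$, in the spirit of Minty's theorem on monotone operators \cite{Min}.

\begin{Lem}\label{Lem:Sunny}
Every injective subset $Q\subset X$ is the image of a strongly sunny $1$-Lipschitz retraction.
\end{Lem}

\begin{proof}
For $\xi=(\om,\sigma)$ in the compact space $K\times\{-1,1\}$ put $x(\xi):=\sigma x(\om)$ and $-\xi:=(\om,-\sigma)$, so that $\|x\|=\max_\xi x(\xi)$. Call two pairs $(p,v),(q,w)\in Q\times X$ {\em compatible} if $p=q$ or if there is a $\xi$ with
\begin{equation}\label{eq:comp}
(p-q)(\xi)=\|p-q\|\quad\text{and}\quad v(\xi)\geq0\geq w(\xi).
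\end{equation}
Passing to $-\xi$ shows that this relation is symmetric. Evaluating at $\xi$, we see that compatible pairs satisfy
\begin{equation}\label{eq:acc}
\|p-q\|\leq\|(p+gv)-(q+hw)\|\qquad\text{for all $g,h\geq0$ in $X$.}
\end{equation}
The pairs $(q,0)$, $q\in Q$, are mutually compatible. By Zorn's lemma they belong to a maximal family $\mathcal{A}$ of mutually compatible pairs. We claim that every $x\in X$ equals $p+v$ for some $(p,v)\in\mathcal{A}$. Granting this, \eqref{eq:acc} shows that $\rho(p+gv):=p$, for $(p,v)\in\mathcal{A}$ and $g\geq0$, is a well-defined $1$-Lipschitz map on $X$. It fixes $Q$ and is strongly sunny by construction.

To prove the claim, fix $x$. For $a=(q_a,w_a)\in\mathcal{A}$ and $y\in X$ set
\[
d_a(y):=\max\bigl(\{0\}\cup\{(y-q_a)(\xi) \,|\, w_a(\xi)\leq0\}\bigr).
\]
This function is convex and $1$-Lipschitz, and $d_a(y)\leq\|y-q_a\|$. Let $a=(q,w)$ and $b=(p,v)$ be members of $\mathcal{A}$ with $p\neq q$, and take $\xi$ as in \eqref{eq:comp}. Then $d_a(y)\geq(y-q)(\xi)$ and $d_b(y)\geq(y-p)(-\xi)=(p-y)(\xi)$. Hence $d_a+d_b\geq\|q_a-q_b\|$ for all $a,b\in\mathcal{A}$. For $0<t<1$, Lemma~\ref{Lem:Fix} with $Y=Q$ and $\mu=1-t$ now shows that
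\[
P_t:=\{p\in Q \,|\, \|p-q_a\|\leq d_a(p+t(x-p))\text{ for all }a\in\mathcal{A}\}
\]
is non-empty and injective. It is bounded, because for $p\in P_t$ and any $a$ we have $\|p-q_a\|\leq(1-t)\|p-q_a\|+t\|x-q_a\|$. If $s<t$ and $p\in P_s$, then convexity gives
\[
\|p-q_a\|\leq d_a(p+s(x-p))\leq\bigl(1-\tfrac st\bigr)\|p-q_a\|+\tfrac st\,d_a(p+t(x-p)),
\]
so $P_s\subset P_t$. By (F2) there is a point $p\in\bigcap_{m\geq2}P_{1/m}$. Put $v:=x-p$, and let $(q,w)\in\mathcal{A}$ with $q\neq p$. For every $m\geq2$ there is a $\xi_m$ with $w(\xi_m)\leq0$ and
\[
\|p-q\|\leq(p-q)(\xi_m)+\tfrac1m v(\xi_m).
\]
This forces $v(\xi_m)\geq0$ and $(p-q)(\xi_m)\to\|p-q\|$, so any cluster point of the $\xi_m$ satisfies \eqref{eq:comp}. Thus $(p,v)$ is compatible with all of $\mathcal{A}$ and, by maximality, belongs to it.
\end{proof}

Every normed space embeds linearly and isometrically into some $\ell_\infty(I)$. Restricting the retraction, we find that an injective subset of {\em any} normed space is a sunny $1$-Lipschitz retract of that space.

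For the converse of Lemma~\ref{Lem:Suff} we have to produce bounds from a given non-empty set $Q\subset X$. The obvious candidates are
\[
l(x):=\bigwedge_{q\in Q}\bigl(q+\lam N(q-x)\bigr),\qquad
u(x):=\bigvee_{q\in Q}\bigl(q-\lam N(q-x)\bigr).
\]
In $\ell_\infty(I)$ they read $l_i=\inf_{q}(q_i+\lam\|\widehat{q}_i-\widehat{x}_i\|)$ and $u_i=\sup_{q}(q_i-\lam\|\widehat{q}_i-\widehat{x}_i\|)$. They may violate $l\leq u$, and where they do we replace both by their mean:
\begin{equation}\label{eq:can}
\lr:=l-\tfrac12\max\{l-u,0\},\qquad \ur:=u+\tfrac12\max\{l-u,0\}.
\end{equation}

\begin{Lem}\label{Lem:Nec}
For every non-empty $Q\subset X$, the pair \eqref{eq:can} is a $\lam$-system whose solution set contains $Q$. If $Q$ is $\theta$-externally hyperconvex, then the solution set equals $Q$.
\end{Lem}

\begin{proof}
We have $l(x)<\infty$ and $u(x)>-\infty$ everywhere, so $\max\{l(x)-u(x),0\}$ belongs to $X$ and \eqref{eq:can} makes sense. Since $N(q-y)\leq N(q-x)+N(x-y)$, both $l$ and $u$ satisfy \eqref{eq:lip}. This property passes to $\lr\leq\ur$, because the expressions \eqref{eq:can} are non-decreasing in $l$ and $u$ and commute with the addition of constants. For $x\in Q$ the choice $q=x$ gives $l(x)\leq x\leq u(x)$, so $x$ is a solution.

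Now let $Q$ be $\theta$-externally hyperconvex and $x\notin Q$. The $\theta$-balls containing $x$ are linked, so they have a common point $p\in Q$. Given $q\in Q$, put
\[
D:=\|q-x\|,\qquad s:=\frac{D}{1+\theta},\qquad c:=\min\{q+\theta s,\;x+s\}\in X .
\]
From $x+s\geq q-\theta s$ and $q+\theta s\geq x-s$ we get $\|c-q\|\leq\theta s$ and $\|c-x\|\leq s$. So $B(c,s)$ is a $\theta$-ball containing $x$, and therefore $p\geq c-s=\min\{q-\lam D,\,x\}$. On the open set $U:=\{p<x\}$ this means
\begin{equation}\label{eq:cone}
q-\lam D\leq p<x .
\end{equation}
We deduce that
\begin{equation}\label{eq:mid}
q-\lam N(q-x)\leq\tfrac12(x+p)\quad\text{on }U .
\end{equation}
At points of $U$ where $N(q-x)=D$, this is immediate from \eqref{eq:cone}. At any other point of $U$ we have $|q-x|=D$, while \eqref{eq:cone} gives $q-x<\lam D\leq D$. Hence $q=x-D$ there, and \eqref{eq:cone} becomes $x-p\leq(1+\lam)D\leq2D$. So $q\leq\frac12(x+p)$ at this point, and \eqref{eq:mid} follows. By \eqref{eq:local} we conclude that $u(x)\leq\frac12(x+p)$ on $U$.

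Let $\om$ be a point where $|x-p|$ attains its maximum $\delta>0$. Replacing $Q$ and $x$ by $-Q$ and $-x$ if necessary, we may assume $x(\om)=p(\om)+\delta$. Then
\[
u(x)(\om)\leq x(\om)-\tfrac{\delta}{2},\qquad l(x)(\om)\leq p(\om)+\lam\delta\leq x(\om).
\]
Therefore $\ur(x)(\om)\leq x(\om)-\delta/4$, and $x$ is not a solution.
\end{proof}

It remains to see how many balls have to be tested. The two extreme cases of the next lemma are due to Miesch and Pav\'on \cite{MieP}, who showed that four balls suffice for $\theta=0$ and two for $\theta=1$. For Banach spaces the number four goes back to Lindenstrauss \cite{Lin}.

\begin{Lem}\label{Lem:Balls}
Let $Q$ be a non-empty closed subset of an injective metric space, and let $k>2\lam+1$ be an integer. If every linked family of at most $k$ $\theta$-balls has a common point in $Q$, then so does every finite linked family of $\theta$-balls.
\end{Lem}

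\begin{proof}
By induction it is enough to treat $k+1$ linked $\theta$-balls $B(c_j,s_j)$, indexed modulo $k+1$. We first describe a single step. Suppose that $q\in Q$ satisfies $d(q,c_j)\leq s_j+a_j$ with $a_j\geq h>0$ for all $j$, and let $J$ be a set of $k-1$ indices. The ball $B(q,h)$ and the $\theta$-balls $B_j:=B(c_j,s_j+a_j-h)$ are linked, so they have a common point $z$. Put $s:=h/(1+\theta)$ and choose $c$ on a geodesic from $q$ to $z$ with $d(q,c)\leq\theta s$ and $d(c,z)\leq s$. The $k$ $\theta$-balls $B(c,s)$ and $B_j$, $j\in J$, all contain $z$, hence they contain a point $q'\in Q$. We have $d(q,q')\leq h$ and $d(q',z)\leq2s=(1+\lam)h$, so that
\[
d(q',c_j)\leq
\begin{cases}
s_j+a_j-h&\text{if }j\in J,\\
s_j+a_j+\lam h&\text{if }j\notin J.
\end{cases}
\]

Start with any $q\in Q$ and with all $a_j$ equal to a sufficiently large $a>0$. Put $h:=a/(k+1)$ and perform $k+1$ steps, the complement of $J$ being $\{i,i+1\}$ in the $i$-th one. Before each step all $a_j$ are at least $a-kh=h$, as required. Every index lies in $J$ exactly $k-1$ times. So in the end the point has moved by at most $a$, and all $a_j$ are equal to
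\[
a-(k-1)h+2\lam h=\frac{2+2\lam}{k+1}\,a .
\]
The factor is less than $1$. Repeating the procedure, we obtain a Cauchy sequence in $Q$ whose limit lies in all the given balls.
\end{proof}

The condition on $k$ cannot be relaxed. For $k=1$ every two-point set satisfies the hypothesis without being geodesic. For $2\leq k\leq2\lam+1$, which means $(k+1)\theta\leq3-k$, consider
\[
Q:=\{x\in\ell_\infty^{k+1} \,|\, x_1+\dots+x_{k+1}=0\}.
\]
The intersection of $k$ linked $\theta$-balls is a box $\prod_i[a_i,b_i]$. One of the balls, say $B(c,s)$, satisfies $a_i=c_i-s$ for two of the $k+1$ indices, and $a_i\leq c_i+s$ for the others. Hence
\[
\textstyle\sum_i a_i\leq\sum_i c_i+(k-3)s\leq\bigl((k+1)\theta+k-3\bigr)s\leq0 .
\]
Likewise $\sum_i b_i\geq0$, so the box meets $Q$. On the other hand, the $k+1$ balls of radius $(k+1)/2$ around the points $(k+1)e_j-(1,\dots,1)\in Q$ are linked, and their common points have all coordinates at least $(k-1)/2>0$.

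We can now assemble the lemmas into the result announced in the abstract.

\begin{Prop}\label{Prop:Main}
Let $Q$ be a non-empty subset of an injective Banach space $X=C(K)$, let $\lam\in[0,1]$ and $\theta=(1-\lam)/(1+\lam)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $Q$ is $\theta$-externally hyperconvex (for $\lam=1$: $Q$ is injective).
\item $Q$ is the solution set of some $\lam$-system.
\item $Q$ is the solution set of the explicit $\lam$-system \eqref{eq:can}.
\item $Q$ is the image of a strongly sunny $1$-Lipschitz retraction of $X$ that maps every $\theta$-ball into itself.
\end{enumerate}
If $X$ is a dual space and $Q$ is weak$^*$ closed, in particular if $Q$ is a closed subset of $\ell_\infty^n$, then they are also equivalent to
\begin{enumerate}[\rm(i)]\setcounter{enumi}{4}
\item Every linked family of at most $\lfloor2\lam\rfloor+2$ $\theta$-balls has a common point in $Q$.
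\end{enumerate}
For no $\lam$ can the number in {\rm(v)} be lowered.
\end{Prop}

\begin{proof}
Lemma~\ref{Lem:Nec} gives (i)$\Rightarrow$(iii), the implication (iii)$\Rightarrow$(ii) is trivial, and Lemma~\ref{Lem:Suff} gives (ii)$\Rightarrow$(i). For $\lam<1$, (iv) follows from (ii) by Lemma~\ref{Lem:Contr}. For $\lam=1$ it follows from (i) by Lemma~\ref{Lem:Sunny}, since balls centered in $Q$ are preserved by every $1$-Lipschitz retraction onto $Q$. If (iv) holds, then a linked family of $\theta$-balls has a common point in $X$, and the retraction sends it to a common point in $Q$. Finally, (i) implies (v), and (v) implies (i) by Lemma~\ref{Lem:Balls} and the weak$^*$ compactness of balls. The examples above show optimality.
\end{proof}

The theorems of \cite{Des,DesP} are the equivalence of (i) and (ii) for $\lam=1$ and $X=\ell_\infty(I)$. If $K$ has no isolated points, then $N(x)=\|x\|$, and for $\lam=1$ this particular equivalence merely restates that the injective subsets are the non-empty fixed point sets of $1$-Lipschitz maps. The additional content then lies in (iii) and (iv). Norm closedness of $Q$ is not enough for (v) to imply (i), as $c_0\subset\ell_\infty$ shows (see \cite{MieP}).


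\section{Other ambient spaces}

For $\lam=1$, the real line can be replaced by any injective space, and by a different one in each coordinate. Let $X_i$, $i\in I$, be injective spaces with base points $o_i$. Let $X$ be their $\ell_\infty$-product, that is, the injective space of all $x=(x_i)$ with $\sup_i d(x_i,o_i)<\infty$, equipped with the supremum metric. We write $x=(x_i,\widehat{x}_i)\in X_i\times\widehat{X}_i$. A family of sets $F(y)\subset X_i$, $y\in\widehat{X}_i$, is a {\em constraint} if there is a $1$-Lipschitz map $\phi\colon X\to X_i$ such that $\phi(\cdot,y)$ is a retraction of $X_i$ onto $F(y)$ for every $y$.

\begin{Prop}\label{Prop:Prod}
A non-empty subset $Q$ of the product $X$ is injective if and only if there are constraints $F_i$ with
\begin{equation}\label{eq:prod}
Q=\{x\in X \,|\, x_i\in F_i(\widehat{x}_i)\text{ for all }i\in I\}.
\end{equation}
If $X_i$ is an $\R$-tree, then the constraints for the index $i$ are exactly the families of non-empty closed subtrees that are $1$-Lipschitz for the Hausdorff distance.
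\end{Prop}

\begin{proof}
Assume \eqref{eq:prod}, with associated maps $\phi_i$, and fix $q\in Q$. Since $d(\phi_i(x),q_i)\leq d(x,q)$ for all $i$, the map $x\mapsto(\phi_i(x))_i$ takes values in $X$. It is $1$-Lipschitz with fixed point set $Q$, so $Q$ is injective.

Conversely, let $\rho\colon X\to Q$ be a $1$-Lipschitz retraction and put
\[
F_i(y):=\{t\in X_i \,|\, \rho_i(t,y)=t\}.
\]
Then \eqref{eq:prod} holds. If $t\in F_i(y')$ and $d(y,y')\leq s$, then $\rho_i(\cdot,y)$ maps $B(t,s)$ into itself, because $d(\rho_i(t',y),t)\leq\max\{d(t',t),d(y,y')\}$. By (F1), every non-empty linked family of such balls has a common point in $F_i(y)$. The single ball $B(q_i,d(y,\widehat{q}_i))$, for some $q\in Q$, shows that $F_i(y)\neq\emptyset$. Hence $G(x):=F_i(\widehat{x}_i)$ satisfies $(*)$. Lemma~\ref{Lem:Sel} extends the selection $x\mapsto x_i$ from $\{x \,|\, x_i\in G(x)\}$ to a $1$-Lipschitz selection $\phi_i$ on $X$, and so $F_i$ is a constraint.

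Now let $X_i$ be an $\R$-tree. The sets of a constraint are closed and connected, and $d(t,\phi(t,y'))\leq d(y,y')$ for $t\in F(y)$, which is the Lipschitz condition. Conversely, let $F$ be a $1$-Lipschitz family of non-empty closed subtrees. As before, it suffices to check $(*)$ for $G(x):=F(\widehat{x}_i)$. The balls in $(*)$ all meet $G(x)$, and they have a common point $z\in X_i$. The point of $G(x)$ nearest to $z$ lies on the arc from $z$ to any point of $G(x)$, hence in all of these balls.
\end{proof}

One would like to have the implication (i)$\Rightarrow$(ii) of Proposition~\ref{Prop:Main} for all $\lam$ in every injective metric space $Y$. The order intervals $[\lr(x),\ur(x)]$ are externally hyperconvex, so the coordinate-free version asks whether every $\theta$-externally hyperconvex $Q\subset Y$ equals $\{x \,|\, x\in F(x)\}$ for a family $F$ of externally hyperconvex sets that is $\lam$-Lipschitz for the Hausdorff distance. This is true for $\lam=0$, with $F(x)=Q$, and for $\lam=1$, with $F(x)=\{\rho(x)\}$ for a $1$-Lipschitz retraction $\rho$. It is false for all other values, even if any Lipschitz constant below $1$ is allowed.

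\begin{Prop}\label{Prop:Counter}
Let $0<\lam<1$ and $\theta=(1-\lam)/(1+\lam)$. The half-space
\[
Y:=\{x\in\ell_\infty^3 \,|\, (1+\lam)x_3\geq\lam x_1+x_2\}
\]
is injective, and the line $Q:=\{(t,-\lam t,0) \,|\, t\in\R\}$ is $\theta$-externally hyperconvex in $Y$. However, $Q\neq\{x\in Y \,|\, x\in F(x)\}$ for every $\mu$-Lipschitz family $F$ of externally hyperconvex subsets of $Y$ with $\mu<1$.
\end{Prop}

\begin{proof}
In $\ell_\infty^3$, the set $Y$ is the solution set of a $1$-system and $Q\subset Y$ that of a $\lam$-system. So the first two assertions follow from Lemma~\ref{Lem:Suff}. Let $F$ be a family as in the statement with $q\in F(q)$ for all $q\in Q$.

We first show that each $F(y)$ contains a point $z$ with $z_3\geq1$. Fix $a\in F(y)$. For $t>0$ and $q=(t,-\lam t,0)$ we have $d(q,F(y))\leq\mu\|q-y\|\leq\mu t+\mu\|y\|$. Hence $F(y)$ contains points $b$ with $b_1$ arbitrarily large. For $s:=\|a-b\|$, the balls
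\[
B(a+s(0,1,1),s)\quad\text{and}\quad B(b+s(1,0,1),s)
\]
have centers in $Y$, are linked, and contain $a$ and $b$, respectively. So they have a common point $z\in F(y)$. It satisfies $(1+\lam)z_3\geq\lam z_1+z_2\geq\lam b_1+a_2$, and thus $z_3\geq1$ if $b_1$ is large.

Now suppose that also $y_3\geq1$. For large $s$, the ball $B((0,0,s+1),s)$ contains both $y$ and $z$. Therefore it has a common point $y'\in F(y)$ with $B(y,d(y,F(y)))$. This point satisfies
\[
y'_3\geq1,\qquad\|y-y'\|\leq d(y,F(y)),\qquad d(y',F(y'))\leq\mu\,d(y,F(y)).
\]
Iterating from $y=(0,0,1)$, we get a Cauchy sequence whose limit $x$ has $x_3\geq1$ and $d(x,F(x))=0$. As $F(x)$ is closed, $x\in F(x)$, although $x\notin Q$.
\end{proof}


\end{document}
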